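\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\title{\bf The exact weak convergence order of three Euler-type schemes for the log-Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the leading term of the weak error of the symmetrized, the absorbed and the full truncation Euler scheme for the log-Heston model, for every Feller index $\nu>0$. The first two schemes have order exactly $\min\{\nu,1\}$. Full truncation has order one for all $\nu$. Unless price and variance are perfectly correlated, these rates hold for all measurable payoffs of linear growth. For $\nu<1$, symmetrization and absorption then overprice every European call and put by an amount of exact order $\nu$ in the step size.

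\medskip
\noindent{\bf Key words:} {\em Heston model, CIR process, Euler scheme, full truncation, weak error expansion, irregular payoffs, boundary layer}
\end{abstract}

\section{Introduction and Main Results}
In the Heston model \cite{Heston}, the logarithm $X=\log S$ of an asset price and its variance $V$ solve
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=-\tfrac12V_t\,dt+\sqrt{V_t}\,(\rho\,dW_t+\bar\rho\,dB_t), & X_0&=x_0,\\
dV_t&=\kappa(\theta-V_t)\,dt+\sigma\sqrt{V_t}\,dW_t, & V_0&=v_0,
\end{aligned}
\end{equation}
on $[0,T]$. Here $W$ and $B$ are independent Brownian motions, $x_0\in\R$, $v_0,\kappa,\theta,\sigma>0$, $\rho\in[-1,1]$ and $\bar\rho=\sqrt{1-\rho^2}$. A constant drift would shift $X$ and its approximations by the same deterministic amount, so we omit it. The behavior of the Cox--Ingersoll--Ross (CIR) process $V$ near zero is governed by the Feller index
$$\nu=\frac{2\kappa\theta}{\sigma^2}.$$

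Option prices $\E[g(S_T)]$ are often computed by Monte Carlo simulation. Exact sampling is possible \cite{BK}, but Euler schemes remain popular because they are simple. An Euler step for $V$ can be negative, and the common repairs are compared in \cite{LKD}. We treat three of them. Let $h=T/N$ and $t_k=kh$, and write $\Delta_kW$, $\Delta_kB$ for the increments over $[t_k,t_{k+1}]$. Starting from $x_0$ and $w_0=v_0$, set $v_k=w_k^+$ and
\begin{equation}\label{scheme}
\begin{aligned}
z_{k+1}&=w_k+\kappa(\theta-v_k)h+\sigma\sqrt{v_k}\,\Delta_kW,\\
w_{k+1}&=\Phi(z_{k+1}),\qquad\text{where }\Phi(z)=z+\gamma z^-,\\
x_{k+1}&=x_k-\tfrac12v_kh+\sqrt{v_k}\,(\rho\,\Delta_kW+\bar\rho\,\Delta_kB).
\end{aligned}
\end{equation}
Here $z^\pm=\max\{\pm z,0\}$. The choice $\gamma=2$ gives the symmetrized Euler scheme (SE), $\gamma=1$ the absorbed Euler scheme (AE), and $\gamma=0$ the full truncation Euler scheme (FTE) of \cite{LKD}.

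Let $C^6_{pol}$ be the space of $C^6$-functions on $\R\times[0,\infty)$ whose derivatives of order $0,\dots,6$ grow at most polynomially. For such test functions, Mickel and Neuenkirch \cite{MN} proved that SE and AE have weak order one if $\nu>1$, and weak order $\nu-\epsilon$ for every $\epsilon>0$ if $\nu\le1$. Their theorem gives no lower bound, excludes calls, puts and digital options, and does not apply to FTE. We address all three points and remove the $\epsilon$. The order is
\begin{equation}\label{order}
r=\min\{\nu,1\}\quad\text{for SE and AE},\qquad r=1\quad\text{for FTE}.
\end{equation}

To describe the leading error term, let $u(t,x,v)=\E[f(X_T,V_T)\mid X_t=x,V_t=v]$ and
$$\cA=-\tfrac12\partial_x-\kappa\partial_v+\tfrac12\partial_{xx}+\rho\sigma\partial_{xv}+\tfrac12\sigma^2\partial_{vv}.$$
The interior of the state space contributes
$$\cI(f)=-\frac12\int_0^T\E\Big[\big(\kappa(\theta-V_t)\cA u+\sigma V_t(\rho\partial_x+\sigma\partial_v)\cA u\big)(t,X_t,V_t)\Big]dt.$$
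For SE and AE with $\nu\le1$, the boundary contributes
$$\cB(f)=c_{\gamma,\nu}\Big(\frac{\sigma^2}{2}\Big)^{1+\nu}\int u_v(t,x,0)\,\ell(dt,dx).$$
The constant $c_{\gamma,\nu}\in(0,\infty)$ depends only on $\gamma$ and $\nu$ and is defined in \eqref{const}. The measure $\ell$ on $(0,T)\times\R$ is finite, positive and non-zero (Lemma \ref{ell}), and is given by
\begin{equation}\label{defell}
\ell(F)=\int F\,d\ell=\lim_{\eps\searrow0}\int_0^T\E\Big[F(t,X_t)\frac{\nu\eps}{(V_t+\eps)^{1+\nu}}\Big]dt.
\end{equation}

\begin{theorem}\label{thm1}
Let $f\in C^6_{pol}$, $\nu>0$ and $\rho\in[-1,1]$. Then
$$\lim_{N\to\infty}\frac{\E[f(x_N,v_N)]-\E[f(X_T,V_T)]}{h^r}=
\begin{cases}
\cI(f)&\text{for FTE},\\
\cI(f)&\text{for SE and AE if }\nu>1,\\
\cI(f)+\cB(f)&\text{for SE and AE if }\nu=1,\\
\cB(f)&\text{for SE and AE if }\nu<1.
\end{cases}$$
\end{theorem}

For $f(x,v)=v$ we have $u_v=e^{-\kappa(T-t)}$, so $\cB(f)>0$ and $\cI(f)=\frac12\kappa^2T(\theta-v_0)e^{-\kappa T}$. Hence the order $\nu<1$ of SE and AE is attained for every choice of the parameters. In the other cases, order one is attained for instance when $v_0<\theta$.

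Our second result requires no regularity of the payoff. Put $s_N=e^{x_N}$.

\begin{theorem}\label{thm2}
Let $\nu>0$ and $|\rho|<1$.

(i) For each of the three schemes, $x_N$ and $X_T$ have continuous densities $\mathsf p_N$ and $\mathsf p$, and $h^{-r}(\mathsf p_N-\mathsf p)$ converges to a function $\mathsf q$, uniformly and in $L^1((1+e^y)dy)$. In particular, there is a constant $C$ such that
$$\big|\E[g(s_N)]-\E[g(S_T)]\big|\le Ch^r$$
for all $N$ and all measurable $g$ with $|g(s)|\le1+s$. Moreover, uniformly in such $g$,
\begin{equation}\label{limg}
\lim_{N\to\infty}\frac{\E[g(s_N)]-\E[g(S_T)]}{h^r}=\int_\R g(e^y)\mathsf q(y)\,dy.
\end{equation}

(ii) Consider SE or AE with $\nu<1$. For every $K>0$, the limit \eqref{limg} is strictly positive for $g(s)=(s-K)^+$ and for $g(s)=(K-s)^+$.
\end{theorem}

\begin{rmk}
The closest work is \cite{MN}, which builds on the analysis of SE for the CIR process with $\nu>2$ by Bossy and Diop \cite{BD}. Like \cite{MN}, we use the method of Talay and Tubaro \cite{TT} and the PDE regularity from \cite{BCT}. The Laplace transform recursion in Proposition \ref{small} comes from \cite{BD,CR,MN}. We add a weight in $x$ and a subsolution that yields the exact exponent.

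The term $\cI$ is the usual Talay--Tubaro coefficient. We obtain $\cB$ from the invariant measure of the scheme magnified near zero. Overshoots play a comparable role for stopped non-degenerate diffusions, see \cite{GM}.
\end{rmk}

\begin{rmk}
The small bias of FTE was observed numerically in \cite{LKD}. The rates we know of for this scheme are strong ones: order $1/2$ for the CIR process if $\nu>3$ \cite{CR}, and $L^1$-order $\min\{\nu,1\}/2-\epsilon$ for the log-Heston model \cite{MN2}. The obstacle to a weak analysis named in \cite{MN} is that $w_k$ leaves the domain of the Kolmogorov PDE. We extend $u$ across the boundary and show that $w_k^-$ is only of size $h$.
\end{rmk}

\begin{rmk}
Weak rates for other schemes can be found in \cite{A1,A2,AN,AL}, and for a drift-implicit CIR scheme with $\nu\ge1$ in the recent preprint \cite{PC}. These works assume smooth test functions. The theorem of Bally and Talay \cite{BT} on measurable test functions does not cover \eqref{sde}. Its adaptation in \cite{Alt} to a drift-implicit Milstein discretization of $V$ needs $\nu>9/2$.

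For Theorem \ref{thm2} we combine Fourier analysis with conditioning on $W$. This conditioning goes back to Romano and Touzi \cite{RT}, and its use for irregular payoffs is suggested in \cite[Remark 2.2]{AL}.
\end{rmk}

\section{Comparison with numerical results}
We report no new simulations. The following table compares \eqref{order} with the rates measured in \cite[Section 2]{MN} for a call, a put and a digital option, in this order.
\begin{center}
\begin{tabular}{cccc}
\hline
$\nu$ & $r$ & SE & AE\\
\hline
0.36 & 0.36 & 0.47, 0.47, 0.40 & 0.39, 0.39, 0.35\\
0.63 & 0.63 & 0.60, 0.60, 0.55 & 0.57, 0.57, 0.55\\
1.075 & 1 & 1.02, 1.00, 0.94 & 1.02, 0.94, 0.91\\
2.01 & 1 & 1.51, 1.50, 1.34 & 1.37, 1.50, 1.42\\
\hline
\end{tabular}
\end{center}
Theorem \ref{thm2} applies to all these experiments. For the calls and puts in the first two rows, it shows that the asymptotic order is exactly $\nu$. The higher rates in the last row can persist as $N\to\infty$ only if the limit \eqref{limg} vanishes.

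\begin{rmk}
By \eqref{limg}, the Richardson extrapolation $(2^r\E[g(s_{2N})]-\E[g(s_N)])/(2^r-1)$ has bias $o(h^r)$. We do not obtain a rate for this remainder or a closed form for $c_{\gamma,\nu}$. Test functions that are irregular in $v$ are not covered either.
\end{rmk}

\section{Auxiliary Results}
A change of measure in Section \ref{sec5} will alter two parameters. We therefore replace the drifts in \eqref{sde} and \eqref{scheme} by $\lambda v$ and $a-\kappa v$, with $a>0$ and arbitrary $\lambda,\kappa\in\R$. Then $\nu=2a/\sigma^2$, and the first term of $\cA$ becomes $\lambda\partial_x$. The original model has $\lambda=-1/2$ and $a=\kappa\theta$. We set
$$\delta=\frac{\sigma^2h}{2},\qquad y_k=\frac{v_k}{\delta},\qquad G_k=\frac{\Delta_kW}{\sqrt h},\qquad k(t)=\lfloor t/h\rfloor.$$
Conditional expectation given the Brownian paths up to $t_k$ is denoted by $\E_k$, and $\|Y\|_{k,p}=(\E_k|Y|^p)^{1/p}$.

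The constants $C,c>0$ may vary and may depend on $T$, $\gamma$ and the model parameters, but never on $N$ or $k$. Further dependencies are shown by subscripts, except for test functions that are fixed within a proof. We always take $N$ sufficiently large. In particular, $N\ge8$, $h,\delta\le1$ and $|\kappa|h\le1/2$.

\subsection{Kolmogorov PDE}
The backward equation reads
\begin{equation}\label{pde}
u_t+au_v+v\cA u=0\qquad\text{on }[0,T)\times\R\times[0,\infty).
\end{equation}
For $t<T$ and $p\ge0$ put
$$|u(t)|_p=\max_{2i+j+l\le3}\ \sup_{x\in\R,\,v\ge0}\frac{|\partial_t^i\partial_x^j\partial_v^lu(t,x,v)|}{(1+|x|+v)^p}.$$
Let $\cU$ be the set of continuous functions $u:[0,T]\times\R\times[0,\infty)\to\mathbb C$ that solve \eqref{pde}, for which these derivatives are continuous for $t<T$, and for which $\sup_{t<T}|u(t)|_p<\infty$ for some $p$.

The following result is \cite[Proposition 5.3 and Remark 5.4]{BCT}, as used in \cite{MN}. See \cite[Proposition 3.2]{AL} for the full parameter range.

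\begin{proposition}\label{reg}
If $f\in C^6_{pol}$, then $u(t,x,v)=\E[f(X_T,V_T)\mid X_t=x,V_t=v]$ belongs to $\cU$.
\end{proposition}

We extend every $u\in\cU$, including its terminal value, to $v<0$ by the reflection method of \cite{Hestenes}:
$$u(t,x,v)=10u(t,x,-v)-20u(t,x,-2v)+15u(t,x,-3v)-4u(t,x,-4v).$$
The $v$-derivatives of order $0,\dots,3$ match at $v=0$. Hence the derivatives in the definition of $|u(t)|_p$ are continuous on $[0,T)\times\R^2$ and bounded by $C_p|u(t)|_p(1+|x|+|v|)^p$. The residual $\cR=u_t+au_v+v\cA u$ vanishes for $v\ge0$ and is continuously differentiable in $v$. Thus
\begin{equation}\label{res}
|\cR(t,x,v)|\le C_p|u(t)|_p\,v^-(1+|x|+|v|)^{p+1}.
\end{equation}

\subsection{Properties of the discretization schemes}
For $t\in[t_k,t_{k+1})$ define
\begin{align*}
\hat x_t&=x_k+\lambda v_k(t-t_k)+\sqrt{v_k}\,\big(\rho(W_t-W_{t_k})+\bar\rho(B_t-B_{t_k})\big),\\
\hat z_t&=w_k+(a-\kappa v_k)(t-t_k)+\sigma\sqrt{v_k}\,(W_t-W_{t_k}).
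\end{align*}
The left limits at $t_{k+1}$ are $x_{k+1}$ and $z_{k+1}$.

\begin{lemma}\label{mom}
For $p\ge1$, the $p$-th absolute moments of $x_k,w_k,\hat x_t,\hat z_t$ are bounded by $C_p$. For $t\in[t_k,t_{k+1})$,
$$\|\hat x_t-x_k\|_{k,p}+\|\hat z_t-w_k\|_{k,p}\le C_ph^{1/2}(1+v_k).$$
\end{lemma}
\begin{proof}
The last bound is immediate from the definition. For even $p$, the inequality $|\Phi(z)|\le|z|$ and the binomial formula give $\E_kw_{k+1}^p\le w_k^p+C_ph(1+w_k^p)$, so $\E w_k^p\le C_p$. The Burkholder--Davis--Gundy inequality yields the other bounds.
\end{proof}

The next lemma shows that negative values are of size $h$.

\begin{lemma}\label{neg}
Let $p\ge1$.

(i) We have $\|\hat z_t^-\|_{k,p}\le w_k^-+C_ph$ for $t\in[t_k,t_{k+1})$, and $\E[(w_k^-)^p]\le C_ph^p$ for $k\le N$.

(ii) For SE and AE we have $\|z_{k+1}^-\|_{k,2}\le Che^{-cy_k}$.
\end{lemma}
\begin{proof}
If $w_k\ge0$, then
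\begin{equation}\label{square}
\hat z_t\ge\tfrac12v_k+\sigma\sqrt{v_k}\,(W_t-W_{t_k})\ge-\tfrac12\sigma^2(W_t-W_{t_k})^2.
\end{equation}
If $w_k<0$, then $\hat z_t=w_k+a(t-t_k)$. This proves the first bound. The second is trivial unless $\gamma=0$. In that case, since $ah=\nu\delta$,
$$w_{k+1}^-\le\max\{\delta G_k^2,\ w_k^--\nu\delta\}.$$
By induction, $w_k^-\le\delta\max_{j<k}(G_j^2-\nu(k-1-j))^+$. Therefore
$$\E[(w_k^-)^p]\le\delta^p\sum_{i\ge0}\E\big[((G_0^2-\nu i)^+)^p\big]\le C_ph^p.$$
For (ii), \eqref{square} gives $z_{k+1}^-\le\delta G_k^2\mathbf 1_{\{G_k<-\sqrt{y_k/8}\}}$. The event has conditional probability at most $e^{-y_k/16}$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We now bound the probability that SE or AE is close to zero. The weight in $x_k$ has to be included here, because separating it later by H\"older's inequality would lower the exponent.

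\begin{proposition}\label{small}
Consider SE or AE, and let $p\ge0$. For all $R\ge1$ and $k\le N$,
\begin{equation}\label{small1}
\E\big[(1+|x_k|)^pe^{-y_k/R}\big]\le C_p(Rh)^\nu.
\end{equation}
If $1\le R\le N$ and $k-j\ge N/4$, then also
\begin{equation}\label{small2}
\E_j\big[(1+|x_k|)^pe^{-y_k/R}\big]\le C_p(Rh)^\nu(1+|x_j|)^p.
\end{equation}
\end{proposition}
\begin{proof}
Let $b\ge0$ and $|\eta|\le1$. Using $v_{k+1}\ge z_{k+1}$ and the Gaussian Laplace transform, we get
\begin{equation}\label{laplace}
\E_k\big[e^{\eta(x_{k+1}-x_k)-by_{k+1}}\big]\le e^{-\nu b-b'y_k}
\end{equation}
whenever
\begin{equation}\label{sub}
b'\le b-b^2-(\kappa-\eta\rho\sigma)hb-(\lambda\eta+\eta^2/2)\delta h.
\end{equation}

We construct a positive sequence whose consecutive terms satisfy \eqref{sub}. For $d(s)=s^{-1}-s^{-3/2}$ we have
$$d(s)-d(s)^2-d(s+1)=\tfrac12s^{-5/2}+O(s^{-3}).$$
So there is $R_0\ge4$ such that $d(s+1)\le d(s)-d(s)^2$ and $1/(2s)\le d(s)\le1/s$ for $s\ge R_0$. Let $R_0\le R\le N$ and put
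$$J=4(|\kappa|+\sigma+1),\qquad b_i=e^{-Jt_i}d(R+i),\qquad i=0,\dots,N.$$
For $Jh\le1$,
$$b_{i+1}\le e^{-Jh}(b_i-b_i^2)\le b_i-b_i^2-(|\kappa|+\sigma)hb_i-hb_i.$$
Moreover, $b_i\ge e^{-JT}/(4N)\ge c\delta$. Hence there is $\eta_0\in(0,1]$, independent of $N$ and $R$, such that $(b,b')=(b_i,b_{i+1})$ satisfies \eqref{sub} for $|\eta|\le\eta_0$. For $n\le N$ we also have
$$\sum_{i<n}b_i\ge\sum_{i<n}\Big(\frac{1-Jt_i}{R+i}-\frac1{(R+i)^{3/2}}\Big)\ge\log\Big(1+\frac nR\Big)-C.$$
Apply \eqref{laplace} $n=k-j$ times, and use $b_0\le1/R$ and $b_n\ge c/(R+n)$. Adding the results for $\eta=\pm\eta_0$ gives
\begin{equation}\label{iter}
\E_j\big[e^{\eta_0|x_k-x_j|-y_k/R}\big]\le C\Big(\frac R{R+n}\Big)^\nu\exp\Big(-\frac{cy_j}{R+n}\Big).
\end{equation}

For $n\ge N/4$ this implies \eqref{small2}. For $j=0$, the boundedness of $s^\nu e^{-cs}$ shows that the right-hand side of \eqref{iter} is at most $C(R/y_0)^\nu\le C(Rh)^\nu$. This implies \eqref{small1}. The case $R<R_0$ follows by monotonicity in $R$, and \eqref{small1} for $R>N$ follows from Lemma \ref{mom}.
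\end{proof}

For irregular payoffs we need to know that $I_k=h\sum_{j<k}v_j$ is rarely small.

\begin{lemma}\label{intvar}
Let $n=\lfloor N/4\rfloor$. For all three schemes, $m\in\mathbb N$ and $s\ge0$, we have $\E[e^{-sI_n}]\le C_m(1+s)^{-m}$.
\end{lemma}
\begin{proof}
It suffices to show that $\PP(I_n<\eps)\le C_m\eps^m$ for all $\eps>0$. Since $I_n\ge v_0h$ and $t_n\ge T/8$, we may assume $v_0h\le\eps\le v_0t_n/2$.

Let $\tau$ be the first $i\ge1$ with $|z_i-v_0|>v_0/2$. For $1\le i<\tau$ we have $v_i=w_i=z_i$. Thus $z_{j\wedge\tau}-v_0$ is the sum of a drift bounded by $Ct_j$ and an It\^o integral over $[0,t_j]$ with bounded integrand. Consequently,
$$\PP(I_j<v_0t_j/2)\le\PP(\tau\le j)\le C_m\E|z_{j\wedge\tau}-v_0|^{2m}\le C_mt_j^m.$$
Now take $j=\lceil2\eps/(v_0h)\rceil\le n$, for which $2\eps/v_0\le t_j\le3\eps/v_0$.
\end{proof}

\subsection{Properties of the local error}
For $u\in\cU$ and a state $(x,w)$, with $w\ge0$ for SE and AE, let
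$$e_k[u](x,w)=\E\big[u(t_{k+1},x_{k+1},w_{k+1})\mid x_k=x,\,w_k=w\big]-u(t_k,x,w).$$
We also write $\cD_vg=(a-\kappa v)g+\sigma v(\rho g_x+\sigma g_v)$, where the subscript of $\cD$ is the value inserted in the coefficients.

\begin{lemma}\label{local}
We have $e_k[u](x_k,w_k)=e_k^{(1)}+e_k^{(2)}+e_k^{(3)}$ with
\begin{align*}
e_k^{(1)}&=-\int_{t_k}^{t_{k+1}}(t-t_k)\,\E_k\big[(\cD_{v_k}\cA u)(t,\hat x_t,\hat z_t)\big]dt,\\
e_k^{(2)}&=\int_{t_k}^{t_{k+1}}\E_k\big[(w_k^-\cA u+\cR)(t,\hat x_t,\hat z_t)\big]dt,\\
e_k^{(3)}&=\E_k\big[u(t_{k+1},x_{k+1},w_{k+1})-u(t_{k+1},x_{k+1},z_{k+1})\big].
\end{align*}
With $M_k=\sup_{t_k\le t<t_{k+1}}|u(t)|_p$,
\begin{equation}\label{localbound}
|e_k[u](x,w)|\le C_pM_k\Big((1+|x|+|w|)^{p+1}(h^2+hw^-)+\gamma h(1+|x|)^pe^{-cw^+/\delta}\Big).
\end{equation}
The first summand bounds $|e_k^{(1)}|+|e_k^{(2)}|$, and the second bounds $|e_k^{(3)}|$.
\end{lemma}
\begin{proof}
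By It\^o's formula, the drift of $u(t,\hat x_t,\hat z_t)$ on $[t_k,t_{k+1})$ is
$$u_t+au_v+v_k\cA u=\cR+w_k^-\cA u-(\hat z_t-w_k)\cA u.$$
The stochastic integrals are martingales by polynomial growth, and we may let $t\nearrow t_{k+1}$ by continuity. Since $\cA u$ is $C^1$ in space, Gaussian integration by parts in $W_t-W_{t_k}$ gives
$$\E_k\big[(\hat z_t-w_k)\cA u(t,\hat x_t,\hat z_t)\big]=(t-t_k)\,\E_k\big[(\cD_{v_k}\cA u)(t,\hat x_t,\hat z_t)\big].$$
This proves the decomposition.

The bound for $e_k^{(1)}$ follows from Lemma \ref{mom}. For $e_k^{(2)}$ we use in addition \eqref{res}, Lemma \ref{neg}(i) and the Cauchy--Schwarz inequality. Finally, $w_{k+1}-z_{k+1}=\gamma z_{k+1}^-$, and $u(t_{k+1},x,\cdot)$ inherits its local Lipschitz bound from earlier times by continuity. Lemma \ref{neg}(ii) therefore gives
$$|e_k^{(3)}|\le\gamma C_pM_k(1+|x_k|+v_k)^p\,he^{-cy_k}.$$
As $v_k\le y_k$, the powers of $v_k$ can be absorbed by halving $c$.
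\end{proof}

\begin{corollary}\label{upper}
For $f\in C^6_{pol}$,
$$\max_{n\le N}\big|\E[f(x_n,v_n)]-\E[f(X_{t_n},V_{t_n})]\big|\le C_fh^r.$$
For every $t\in[0,T]$, the pair $(x_{k(t)},v_{k(t)})$ converges in law to $(X_t,V_t)$, and
\begin{equation}\label{smallV}
\E\big[(1+|X_t|)^pe^{-V_t/\eps}\big]\le C_p\eps^\nu,\qquad\eps>0,\ p\ge0.
\end{equation}
\end{corollary}
\begin{proof}
Take $u$ from Proposition \ref{reg}. By time homogeneity and telescoping,
$$\E[f(x_n,w_n)]-\E[f(X_{t_n},V_{t_n})]=\sum_{k<n}\E\big[e_{k+N-n}[u](x_k,w_k)\big].$$
By \eqref{localbound}, Lemmas \ref{mom} and \ref{neg}, and \eqref{small1}, each summand is $O(h^2+\gamma h^{1+\nu})$. Replacing $w_n$ by $v_n$ costs $O(h)$ by Lemma \ref{neg}. Convergence in law follows by taking $f$ smooth with compact support. To obtain \eqref{smallV}, apply \eqref{small1} to AE with $R=\eps/\delta$ and use Fatou's lemma for convergence in law.
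\end{proof}

In particular, $V_t>0$ almost surely for each $t$. By Lemmas \ref{mom} and \ref{neg}, the differences $\hat x_t-x_{k(t)}$, $\hat z_t-v_{k(t)}$ and $w_{k(t)}-v_{k(t)}$ tend to zero in probability.

\subsection{Properties of the boundary layer}
In this subsection we consider SE or AE with $\nu\le1$. Let $G$ be standard normal. The sequence $(y_k)$ is a Markov chain on $[0,\infty)$ with transition operator
$$P_h\phi(y)=\E\big[\phi\big(\Phi((1-\kappa h)y+\nu+\sqrt{2y}\,G)\big)\big].$$
The operator $P=P_0$ depends only on $\gamma$ and $\nu$. Let $\cC$ be the set of continuous functions on $[0,\infty)$ that are $O((1+y)^{-1-\nu})$, and put
$$\psi(y)=\int_0^y(1+s)^{-\nu}ds,\qquad\chi=P\psi-\psi.$$

\begin{lemma}\label{chain}
We have $\chi\in\cC$. Up to a constant factor, $P$ has exactly one non-zero $\sigma$-finite invariant measure.
\end{lemma}
\begin{proof}
Suppose that $|U^{(j)}(y)|\le C(1+y)^{\alpha-j}$ for $j=1,\dots,4$, where $\alpha\in[0,1]$. The first four moments of $D=\nu+\sqrt{2y}\,G$ are $\nu$, $2y+\nu^2$, $O(y)$ and $O(y^2)$ as $y\to\infty$. Also, $\PP(|D|>y/2)\le Ce^{-cy}$. Taylor expansion on $\{|D|\le y/2\}$ thus gives
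$$PU(y)-U(y)=yU''(y)+\nu U'(y)+O(y^{\alpha-2}).$$
For $U=\psi$ we have $\alpha=1-\nu$ and $y\psi''+\nu\psi'=\nu(1+y)^{-1-\nu}$, so $\chi\in\cC$.

As in Lamperti's recurrence criterion \cite{Lam}, we next use a slowly growing function. For $U(y)=\sqrt{\log(e+y)}$ we have $\alpha=0$ and
$$PU(y)-U(y)=\frac{\nu-1}{2(e+y)U(y)}-\frac1{4(e+y)U(y)^3}+O(y^{-2}),$$
which is negative for large $y$.

From any $y\le L$, the chain moves on the event $\{0\le G\le1\}$ into $[\nu,L+\nu+\sqrt{2L}]$. From there its transition density is bounded below on $[1,2]$. Hence $P^2(y,\cdot)\ge c_L\,\mathrm{Leb}|_{[1,2]}$ for $y\le L$. So the chain is irreducible and bounded sets are petite.

An irreducible chain is recurrent if there is a non-negative $U$ with petite sublevel sets and $PU\le U$ outside a petite set \cite[Theorem 8.4.3]{MT}. A recurrent chain has a $\sigma$-finite invariant measure, unique up to a factor \cite[Theorem 10.0.1]{MT}.
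\end{proof}

Let $\cG$ be the set of continuous functions $F$ on $[0,T)\times\R$ with $|F(t,x)|\le C(1+|x|)^p$ for some $C$ and $p$. For $\eps\in[0,1]$ put
$$\Psi_\eps(v)=\int_1^{v+\eps}s^{-\nu}ds,\qquad\text{so that}\qquad|\Psi_\eps(v)|\le v+(\log(v+\eps))^-.$$

\begin{lemma}\label{ell}
There is a non-zero finite positive measure $\ell$ on $(0,T)\times\R$, with finite moments of all orders, such that \eqref{defell} holds for all $F\in\cG$. If $F\in C_c^\infty((0,T)\times\R)$ and $Q=(\partial_t+a\partial_v+v\cA)(F\Psi_0)$ on $\{v>0\}$, then
\begin{equation}\label{ellQ}
\frac{\sigma^2}2\ell(F)=-\int_0^T\E[Q(t,X_t,V_t)]\,dt.
\end{equation}
\end{lemma}
\begin{proof}
Let $F\in C_c^\infty((0,T)\times\R)$. A direct computation gives
\begin{align*}
(\partial_t+a\partial_v+v\cA)(F\Psi_\eps)={}&\frac{\sigma^2}2\frac{\nu\eps}{(v+\eps)^{1+\nu}}F+\Psi_\eps\big(F_t+\lambda vF_x+\tfrac12vF_{xx}\big)\\
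&+v\Psi_\eps'(\rho\sigma F_x-\kappa F).
\end{align*}
For $\eps>0$, the expectation of the left-hand side at $(t,X_t,V_t)$ integrates to zero over $[0,T]$ by It\^o's formula. As $\eps\searrow0$, the sum of the last two terms tends to $Q$ for $v>0$ and is dominated by $C(1+v)^2(1+(\log v)^-)$. This bound is integrable by \eqref{smallV}. So the limit \eqref{defell} exists and satisfies \eqref{ellQ}.

Splitting the range of $V_t/\eps$ dyadically and using \eqref{smallV}, we find
$$\sup_{t,\eps}\E\big[(1+|X_t|)^p\,\eps(V_t+\eps)^{-1-\nu}\big]\le C_p.$$
Hence the positive measures in \eqref{defell} are bounded and tight on $(0,T)\times\R$, also after multiplication by $(1+|x|)^p$. This yields $\ell$ and the convergence for all $F\in\cG$.

For $t>0$, the scaled non-central chi-square density of $V_t$ is asymptotic to $c_tv^{\nu-1}$ as $v\searrow0$, with $c_t>0$. Since $\int_0^\infty\nu\eps v^{\nu-1}(v+\eps)^{-1-\nu}dv=1$, dominated convergence gives $\ell(1)=\int_0^Tc_t\,dt>0$.
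\end{proof}

The next proposition describes where the scheme spends its time at distance $O(h)$ from the boundary. Define
$$\Lambda_N(F,\phi)=h\delta^{-\nu}\sum_{k<N}\E\big[F(t_k,x_k)\phi(y_k)\big].$$

\begin{proposition}\label{layer}
The operator $P$ has a unique invariant measure $\pi$ that integrates all functions in $\cC$ and satisfies $\pi(\chi)=1$. For $F\in\cG$ and $\phi\in\cC$,
$$\lim_{N\to\infty}\Lambda_N(F,\phi)=\ell(F)\,\pi(\phi).$$
\end{proposition}
\begin{proof}
A dyadic decomposition and \eqref{small1} give
\begin{equation}\label{tight}
\delta^{-\nu}\,\E\big[(1+|x_k|)^p(1+y_k)^{-1-\nu}\mathbf 1_{\{y_k\ge R\}}\big]\le\frac{C_p}{1+R},\qquad R\ge0.
\end{equation}
By \eqref{tight}, cutting $F\in\cG$ off outside $[\eps,T-\eps]\times[-1/\eps,1/\eps]$ changes $\Lambda_N(F,\phi)$ by $O(\eps+h)$. Moreover, $|\Lambda_N(F,\phi)|\le C_\phi\sup|F|$. By approximation and linearity, it is enough to treat $0\le F\in C_c^\infty((0,T)\times\R)$.

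Fix such an $F$, and write $F_k=F(t_k,x_k)$ and $\Delta F=F_{k+1}-F_k$. By \eqref{tight} and Prokhorov's theorem, every subsequence has a further subsequence along which
$$\Lambda_N(F,\phi)\to\mu(\phi)\qquad\text{for all }\phi\in\cC.$$
Here $\mu$ is a positive measure on $[0,\infty)$ that integrates $(1+y)^{-1-\nu}$. We identify $\mu$ in three steps.

\smallskip
(i) {\em The measure $\mu$ is invariant.} Let $\phi\in C_c^1([0,\infty))$. Since $F_0=F_N=0$, telescoping $F_k\phi(y_k)$ gives
\begin{equation}\label{inv}
0=\Lambda_N(F,P_h\phi-\phi)+h\delta^{-\nu}\sum_{k<N}\E[\Delta F\,\phi(y_{k+1})].
\end{equation}
Under $P$ and $P_h$, a step from $y$ lands in the support of $\phi$ with probability at most $Ce^{-cy}$. Hence $P\phi\in\cC$ and
$$|P_h\phi-P\phi|(y)\le Chye^{-cy},\qquad|\E_k[\Delta F\,\phi(y_{k+1})]|\le Ch^{1/2}e^{-cy_k}.$$
By \eqref{tight}, passing to the limit in \eqref{inv} yields $\mu(P\phi)=\mu(\phi)$. As $\phi$ was arbitrary, $\mu P=\mu$.

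\smallskip
(ii) {\em We have $\mu(\chi)=\ell(F)$.} Put
$$\Delta\Psi=\Psi_\delta(v_{k+1})-\Psi_\delta(v_k)=\delta^{1-\nu}\big(\psi(y_{k+1})-\psi(y_k)\big),$$
and define the function $Q_h$ by
\begin{equation}\label{defQh}
\E_k\big[F_{k+1}\Psi_\delta(v_{k+1})\big]-F_k\Psi_\delta(v_k)=\delta^{1-\nu}F_k\chi(y_k)+hQ_h(t_k,x_k,v_k).
\end{equation}
Taking expectations and summing gives the discrete version of \eqref{ellQ}:
\begin{equation}\label{discQ}
\frac{\sigma^2}2\Lambda_N(F,\chi)=-h\sum_{k<N}\E[Q_h(t_k,x_k,v_k)].
\end{equation}

We first bound $Q_h$, starting from
$$hQ_h=\Psi_\delta(v_k)\,\E_k[\Delta F]+\E_k[\Delta F\,\Delta\Psi]+\delta^{1-\nu}F_k(P_h\psi-P\psi)(y_k).$$
The function $\psi\circ\Phi$ has Lipschitz constant $1$ on $\R$ and $(1+y/4)^{-\nu}$ on $[y/4,\infty)$. Outside an event of probability at most $Ce^{-cy}$, both $y+\nu+\sqrt{2y}\,G$ and $(1-\kappa h)y+\nu+\sqrt{2y}\,G$ lie in $[y/4,\infty)$. Therefore
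\begin{align*}
\delta^{1-\nu}|P_h\psi-P\psi|(y_k)&\le C\delta^{1-\nu}hy_k(1+y_k)^{-\nu}\le Ch(1+v_k),\\
\|\Delta\Psi\|_{k,2}&\le C\delta^{1-\nu}\big(hy_k+\sqrt{1+y_k}\big)(1+y_k)^{-\nu}\\
&\le Ch^{1/2}(v_k+\delta)^{1/2-\nu}(1+v_k)^{1/2}.
\end{align*}
Since $F$ has bounded derivatives,
$$|\E_k[\Delta F]|\le Ch(1+v_k),\qquad\|\Delta F\|_{k,2}\le Ch^{1/2}(v_k+\delta)^{1/2}(1+v_k)^{1/2}.$$
Using $\nu\le1$, we arrive at
$$|Q_h(t_k,x,v)|\le C(1+v)^2\big(1+(\log(v+\delta))^-\big).$$
By \eqref{small1}, $\PP(v_k+\delta\le\eps)\le C\eps^\nu$ for all $\eps>0$. Hence $Q_h(t_k,x_k,v_k)$ is bounded in $L^2$, uniformly in $k$ and $N$.

Next, $Q_h(t_{k(t)},x,v)\to Q(t,x,v)$ locally uniformly in $(x,v)\in\R\times(0,\infty)$. Indeed, a step from $v\in[1/L,L]$ has $z_{k+1}\in[1/(2L),2L]$ outside an event of probability $O(e^{-c_L/h})$. That event contributes $o(h)$ to \eqref{defQh}, because $|\Psi_\delta(v)|\le v+|\log\delta|$. On $[1/(2L),2L]$ the map $\Phi$ is the identity, and $\Psi_\delta\to\Psi_0$ with all derivatives. By Taylor's formula, the left-hand side of \eqref{defQh} is therefore $hQ+o(h)$. Finally, $\delta^{1-\nu}\chi(v/\delta)=O(h^2)$ by Lemma \ref{chain}.

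Corollary \ref{upper}, $V_t>0$ and uniform integrability now give
$$\E[Q_h(t_{k(t)},x_{k(t)},v_{k(t)})]\to\E[Q(t,X_t,V_t)]$$
for each $t<T$, and the left-hand side is uniformly bounded. Comparing \eqref{discQ} with \eqref{ellQ} proves $\mu(\chi)=\ell(F)$.

\smallskip
(iii) {\em Identification.} Choose first an $F$ with $\ell(F)>0$. Then $\pi=\mu/\ell(F)$ has the stated properties, and it is unique by Lemma \ref{chain}. For general $F\ge0$, step (i) and Lemma \ref{chain} show that $\mu$ is a multiple of $\pi$. By step (ii), the factor is $\ell(F)$. Thus all subsequential limits agree.
\end{proof}

We can now define the constant in $\cB$:
\begin{equation}\label{const}
c_{\gamma,\nu}=\gamma\,\pi(H),\qquad H(y)=\E\big[(y+\nu+\sqrt{2y}\,G)^-\big].
\end{equation}
The function $H$ is continuous and decays exponentially, so $c_{\gamma,\nu}<\infty$. It is positive on $(0,\infty)$. Since $P(0,\{\nu\})=1$, the measure $\pi$ is not concentrated at zero. Hence $c_{\gamma,\nu}>0$.

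\section{Proof of Theorem \ref{thm1}}
Fix $f\in C^6_{pol}$ and the corresponding $u\in\cU$. By telescoping and Lemma \ref{local},
\begin{equation}\label{tele}
\begin{aligned}
\E[f(x_N,v_N)]-\E[f(X_T,V_T)]={}&\sum_{k<N}\E\big[e_k^{(1)}+e_k^{(2)}+e_k^{(3)}\big]\\
&+\E[f(x_N,v_N)-f(x_N,w_N)].
\end{aligned}
\end{equation}

\subsection{The first term}
We have
$$\frac1h\sum_{k<N}\E[e_k^{(1)}]=-\int_0^T\frac{t-t_{k(t)}}h\,\E\big[(\cD_{v_{k(t)}}\cA u)(t,\hat x_t,\hat z_t)\big]dt.$$
By Lemma \ref{mom}, the expectation on the right is uniformly bounded. By Corollary \ref{upper} and uniform integrability, it tends to $\E[(\cD_{V_t}\cA u)(t,X_t,V_t)]$ for each $t<T$. The factor $(t-t_{k(t)})/h$ is bounded and converges weakly in $L^2(0,T)$ to $1/2$. Therefore
\begin{equation}\label{T1}
\sum_{k<N}\E[e_k^{(1)}]=h\,\cI(f)+o(h).
\end{equation}

\subsection{The second term}
By \eqref{res}, Lemmas \ref{mom} and \ref{neg}, and H\"older's inequality,
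\begin{align*}
\sum_{k<N}\E|e_k^{(2)}|&\le C\int_0^T\big(\E[(w_{k(t)}^-+\hat z_t^-)^2]\big)^{1/2}dt\\
&\le Ch\int_0^T\PP\big(w_{k(t)}<0\text{ or }\hat z_t<0\big)^{1/4}dt.
\end{align*}
Both $w_{k(t)}$ and $\hat z_t$ converge in law to $V_t>0$, so the last integral tends to zero. In the same way, the last term of \eqref{tele} is bounded by $Ch\,\PP(w_N<0)^{1/4}$. Hence
\begin{equation}\label{T2}
\sum_{k<N}\E[e_k^{(2)}]+\E[f(x_N,v_N)-f(x_N,w_N)]=o(h).
\end{equation}

\subsection{The third term}
For FTE, $e_k^{(3)}=0$. For SE and AE, Lemma \ref{local} and \eqref{small1} give $\E|e_k^{(3)}|\le Ch^{1+\nu}$. The sum over $k$ is thus $o(h)$ if $\nu>1$.

Now consider SE or AE with $\nu\le1$, and put $F(t,x)=u_v(t,x,0)$, so that $F\in\cG$. For $k\le N-2$,
$$e_k^{(3)}=\gamma\,\E_k\Big[z_{k+1}^-\int_0^1u_v\big(t_{k+1},x_{k+1},z_{k+1}+s\gamma z_{k+1}^-\big)ds\Big].$$
On $\{z_{k+1}<0\}$, the last argument of $u_v$ has modulus at most $z_{k+1}^-\le\delta G_k^2$. The derivatives $u_{tv},u_{xv},u_{vv}$ grow at most polynomially. So Lemmas \ref{mom} and \ref{neg} give, for some $p$,
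$$\big|e_k^{(3)}-\gamma F(t_k,x_k)\,\E_k[z_{k+1}^-]\big|\le Ch^{3/2}(1+|x_k|)^pe^{-cy_k}.$$
The variable $z_{k+1}/\delta$ differs from $y_k+\nu+\sqrt{2y_k}\,G_k$ by $\kappa hy_k$, and both are non-negative unless $G_k<-\sqrt{y_k/8}$. Hence
$$\big|\E_k[z_{k+1}^-]-\delta H(y_k)\big|\le\delta|\kappa|hy_ke^{-y_k/16}.$$
We sum over $k$ and use \eqref{small1}. The index $k=N-1$ contributes only $O(h^{1+\nu})$. With Proposition \ref{layer} and \eqref{const}, we obtain
\begin{equation}\label{T3}
\sum_{k<N}\E[e_k^{(3)}]=\gamma\frac{\delta^{1+\nu}}h\Lambda_N(F,H)+O(h^{\nu+1/2})=h^\nu\cB(f)+o(h^\nu).
\end{equation}

\subsection{The conclusion}
Insert \eqref{T1}, \eqref{T2} and the estimates of the third term into \eqref{tele}. For FTE, and for SE and AE with $\nu>1$, the error is $h\,\cI(f)+o(h)$. For SE and AE with $\nu\le1$, it is $h\,\cI(f)+h^\nu\cB(f)+o(h^\nu)$ by \eqref{T3}. This proves the theorem. \qed

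\section{Proof of Theorem \ref{thm2}}\label{sec5}
Throughout this section $\bar\rho>0$. In the first two subsections, $\lambda,\kappa\in\R$ are arbitrary.

\subsection{The characteristic function}
By the affine structure of the model \cite{Heston,DFS}, for $\xi\in\R$ we have
$$u^\xi(t,x,v):=\E[e^{i\xi X_T}\mid X_t=x,V_t=v]=e^{i\xi x+\alpha(T-t,\xi)+\beta(T-t,\xi)v}.$$
Here $\operatorname{Re}\beta\le0$, $\alpha(0,\xi)=\beta(0,\xi)=0$ and
\begin{equation}\label{ric}
\partial_\tau\alpha=a\beta,\qquad\partial_\tau\beta=i\lambda\xi-\tfrac12\xi^2+(i\rho\sigma\xi-\kappa)\beta+\tfrac12\sigma^2\beta^2.
\end{equation}
Variation of constants gives $\beta=(i\lambda\xi-\frac12\xi^2)\,\omega$ with
\begin{equation}\label{omega}
\omega(\tau,\xi)=\int_0^\tau\exp\Big((i\rho\sigma\xi-\kappa)(\tau-s)+\frac{\sigma^2}2\int_s^\tau\beta(s',\xi)\,ds'\Big)ds.
\end{equation}

\begin{lemma}\label{char}
The functions $u^\xi$ and $\partial_\xi u^\xi$ belong to $\cU$, and there is $L>0$ such that
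$$|u^\xi(t)|_2+|\partial_\xi u^\xi(t)|_2\le
\begin{cases}C(1+|\xi|)^L,&t<T,\\ Ce^{-c|\xi|},&t\le3T/4.\end{cases}$$
\end{lemma}
\begin{proof}
Since $\operatorname{Re}\beta\le0$, \eqref{omega} gives $|\beta|\le C(1+\xi^2)$. The derivative $\partial_\xi\beta$ solves a linear equation with coefficient $i\rho\sigma\xi-\kappa+\sigma^2\beta$ and source $i\lambda-\xi+i\rho\sigma\beta$. So it satisfies the same bound. By \eqref{ric}, the functions $\alpha,\beta,\partial_\xi\alpha,\partial_\xi\beta$ and their $\tau$-derivatives grow at most polynomially in $\xi$. The left-hand side of the assertion is thus at most $C(1+|\xi|)^Le^{\operatorname{Re}\alpha(T-t,\xi)}$. Both functions solve \eqref{pde}, and $\operatorname{Re}\alpha\le0$. This proves the first bound.

For $b=-\operatorname{Re}\beta$, equation \eqref{ric} reads
$$\partial_\tau b=\tfrac12\bar\rho^2\xi^2+\tfrac12(\rho\xi+\sigma\operatorname{Im}\beta)^2-\kappa b-\tfrac12\sigma^2b^2.$$
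For large $|\xi|$, this is at least $\bar\rho^2\xi^2/4$ whenever $0\le b\le\bar\rho|\xi|/(2\sigma)$. Hence
$$b(\tau)\ge\min\{\bar\rho^2\xi^2\tau/4,\ \bar\rho|\xi|/(2\sigma)\}.$$
It follows that $\operatorname{Re}\alpha(\tau,\xi)\le C-c|\xi|$ for $\tau\ge T/4$, which gives the second bound.
\end{proof}

\subsection{The error in Fourier space}
\begin{proposition}\label{fourier}
Let $D_N(\xi)=\E[e^{i\xi x_N}]-\E[e^{i\xi X_T}]$. For every $m\in\mathbb N$,
$$|D_N(\xi)|+|D_N'(\xi)|\le C_mh^r(1+|\xi|)^{-m},\qquad\xi\in\R.$$
\end{proposition}
\begin{proof}
The extended terminal values of $u^\xi$ and $\partial_\xi u^\xi$ do not depend on $v$. Therefore
$$D_N(\xi)=\sum_{k<N}\E\big[e_k[u^\xi](x_k,w_k)\big],\qquad D_N'(\xi)=\sum_{k<N}\E\big[e_k[\partial_\xi u^\xi](x_k,w_k)\big].$$
We show that each summand is bounded by $C_mh^{1+r}(1+|\xi|)^{-m}$. If $k<N/2$ or $|\xi|\le1$, this follows from \eqref{localbound} and Lemma \ref{char}, as in the proof of Corollary \ref{upper}.

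Let $k\ge N/2$ and $|\xi|>1$. Translation invariance in $x$ gives
\begin{align*}
e_k[u^\xi](x,w)&=e^{i\xi x}e_k[u^\xi](0,w),\\
e_k[\partial_\xi u^\xi](x,w)&=e^{i\xi x}\big(e_k[\partial_\xi u^\xi](0,w)+ix\,e_k[u^\xi](0,w)\big).
\end{align*}
Given $W$, the variable $w_k$ is known, and $x_k$ is Gaussian with variance $\bar\rho^2I_k$ and mean $\bar x_k=\E[x_k\mid W]$. With $n=\lfloor N/4\rfloor$ and $Y=e^{-\bar\rho^2\xi^2I_n/4}$, we get
\begin{align*}
\big|\E[e^{i\xi x_k}\mid W]\big|+\big|\E[x_ke^{i\xi x_k}\mid W]\big|&\le\big(1+|\bar x_k|+\bar\rho^2|\xi|I_k\big)e^{-\bar\rho^2\xi^2I_k/2}\\
&\le CY\,\E\big[1+|x_k|\ \big|\ W\big].
\end{align*}
By \eqref{localbound} at $x=0$ and Lemma \ref{char}, both summands are therefore bounded by
$$C(1+|\xi|)^L\,\E\Big[Y(1+|x_k|)\Big((1+|w_k|)^3(h^2+hw_k^-)+\gamma he^{-cy_k}\Big)\Big].$$
By Lemmas \ref{mom} and \ref{neg}, the first part of the expectation is at most $Ch^2(\E Y^2)^{1/2}$. For the second part, note that $Y$ is known at time $t_n$ and that $k-n\ge N/4$. By \eqref{small2}, this part is at most
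$$C\gamma h^{1+\nu}\,\E[Y(1+|x_n|)]\le C\gamma h^{1+\nu}(\E Y^2)^{1/2}.$$
By Lemma \ref{intvar}, $\E Y^2$ decays faster than every power of $|\xi|$, uniformly in $N$.
\end{proof}

\subsection{The densities}
We return to the original parameters and prove part (i). The characteristic function of $X_T$ is integrable by Lemma \ref{char}. So is that of $x_N$, because $I_N\ge v_0h$. Hence the continuous densities exist.

Put $\mathsf q_N=h^{-r}(\mathsf p_N-\mathsf p)$. Theorem \ref{thm1}, applied to $\cos(\xi x)$ and $\sin(\xi x)$, shows that $h^{-r}D_N$ converges pointwise to a function $\hat{\mathsf q}$. By Proposition \ref{fourier}, $\hat{\mathsf q}$ decays faster than every power and the convergence holds in $L^1(\R)$. Fourier inversion yields uniform convergence of $\mathsf q_N$ to a function $\mathsf q$. Proposition \ref{fourier} and Plancherel's theorem also give
\begin{equation}\label{L2}
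\int_\R(1+y^2)\,\mathsf q_N(y)^2\,dy\le C.
\end{equation}

To include the weight $e^y$ we change the measure. The price $S$ is a martingale \cite{AP}. By Girsanov's theorem, under $e^{X_T-x_0}\PP$ the pair $(X,V)$ follows the model in which $(\lambda,\kappa)$ is replaced by $(1/2,\kappa-\rho\sigma)$, with $a$ unchanged.

The same is true for the schemes. We have $\E_k[e^{x_{k+1}-x_k}]=1$. Under $e^{x_N-x_0}\PP$, the vector $(\Delta_kW,\Delta_kB)$ is conditionally Gaussian with mean $h\sqrt{v_k}\,(\rho,\bar\rho)$ and unchanged covariance. Subtracting this mean turns \eqref{scheme} into the same scheme with parameters $(1/2,\kappa-\rho\sigma)$.

The new model has the same $\nu$ and $r$, and its normalized density error is $e^{y-x_0}\mathsf q_N(y)$. By Proposition \ref{fourier}, this function satisfies \eqref{L2} as well. The Cauchy--Schwarz inequality now gives
$$\int_{|y|>R}(1+e^y)|\mathsf q_N(y)|\,dy\le CR^{-1/2}.$$
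Together with the uniform convergence, this proves convergence in $L^1((1+e^y)dy)$. The statements about $g$ follow. The finitely many small $N$ excluded so far are covered by $\E[s_N]=\E[S_T]=e^{x_0}$.

\subsection{Calls and puts}
It remains to prove part (ii). Consider SE or AE with $\nu<1$. Since $\beta=-\frac12(\xi^2+i\xi)\omega$, Theorem \ref{thm1} gives $\hat{\mathsf q}(\xi)=-(\xi^2+i\xi)\hat\Gamma(\xi)$, where
$$\hat\Gamma(\xi)=\frac{c_{\gamma,\nu}}2\Big(\frac{\sigma^2}2\Big)^{1+\nu}\int e^{i\xi x}\,\omega(T-t,\xi)\,e^{\alpha(T-t,\xi)}\,\ell(dt,dx).$$
We show that $\hat\Gamma$ is the Fourier transform of a strictly positive function.

The function $\beta$ does not depend on $a$. Letting $a\searrow0$ in $e^{\alpha+\beta v}$ and using L\'evy's continuity theorem, we see that $e^{v\beta(\tau,\cdot)}$ is a characteristic function for each $v\ge0$. By approximation with Riemann sums, so is $\exp(\frac{\sigma^2}2\int_s^\tau\beta(s',\cdot)\,ds')$. Thus, by \eqref{omega}, $\omega(\tau,\cdot)$ is the Fourier transform of a non-zero finite positive measure for every $\tau>0$.

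Furthermore, $e^{\alpha(\tau,\cdot)}$ is the characteristic function of $X_\tau$ for the model started at $(0,0)$. Given $W$, this variable is Gaussian with variance $\bar\rho^2\int_0^\tau V_s\,ds>0$. Hence $\hat\Gamma$ is the Fourier transform of a non-zero finite mixture of non-degenerate Gaussian laws. The mixture of their densities is positive everywhere, and it is lower semicontinuous by Fatou's lemma.

Like $\hat{\mathsf q}$, the bounded function $\hat\Gamma$ decays faster than every power. So the density also has a smooth version $\Gamma$, and $\Gamma$ and $\Gamma'$ vanish at infinity. A continuous function dominates every lower semicontinuous function that equals it almost everywhere. Therefore $\Gamma>0$ on $\R$.

By Fourier inversion, $\mathsf q=\Gamma''+\Gamma'$. Integration by parts gives
$$\int_\R(K-e^y)^+\mathsf q(y)\,dy=\int_{-\infty}^{\log K}e^y\big(\Gamma'(y)+\Gamma(y)\big)dy=K\,\Gamma(\log K)>0.$$
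This is the assertion for the put. Since $\E[s_N]=\E[S_T]$, the call has the same error. \qed

\end{document}
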